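\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prb}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cvd}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\title{A short proof of the heavy traffic approximation\\
for fractionally integrated random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Barbe and McCormick's heavy traffic limit theorem for
the maximum of a fractionally integrated random walk whose innovations are
attracted to a stable law of index between $1$ and $2$. A summation by parts
reduces the theorem to Doob's inequality and Skorokhod's limit theorem for the
ordinary random walk. The second order assumptions of the original theorem are
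not needed.

\medskip
\noindent\textbf{Keywords:} heavy traffic, ruin probability, fractional random
walk, summation by parts, reversed martingale.

\section{Introduction}

This note gives a short proof of the main theorem of Barbe and McCormick
(2011). That theorem describes the reserve an insurer needs when its claims
form a fractionally integrated random walk with heavy tailed innovations and
its safety margin tends to zero.

For the ordinary random walk, such results can be proved by Prohorov's (1963)
method. A functional limit theorem handles bounded time intervals, and a
maximal inequality shows that the maximum is unlikely to be reached late.
Asmussen (2003, p.~289) and Resnick and Samorodnitsky (2000) obtain the second
point from the fact that sample means form a reversed martingale. Shneer and
Wachtel (2009) review these arguments and treat all stable limits of index
greater than $1$.

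A fractionally integrated walk is not a martingale, and Barbe and McCormick
proceed without a maximal inequality. For bounded intervals they use the
invariance principle of Barbe and McCormick (2010). For late times they
truncate the innovations twice, represent the extreme ones through order
statistics, and pass through a chain of approximations to a Poisson integral.
This argument, the only one we know of, takes nineteen lemmas and needs
polynomial rates in the regular variation of both the coefficients and the
tails. Its authors suspected that the rate on the tails was superfluous.

The present proof rests on one identity, which writes the process as a weighted
sum of the past positions of the ordinary walk. The process is then bounded,
path by path, by a deterministic multiple of the running maximum of that walk,
so Doob's inequality takes care of late times. The same identity yields the
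limit on bounded intervals. Two short lemmas suffice, the two tails are treated
together, and no rate is required. The proof uses no result from either paper
of Barbe and McCormick.

The ingredients are not new. We keep Prohorov's scheme and borrow the reversed
martingale from the works cited above. Summation by parts is the classical way
to compare N\"orlund and Ces\`aro means (Hardy, 1949, chapter IV). Iksanov
(2013) integrates by parts against an increasing kernel to prove functional
limit theorems for shot noise processes, and our second step follows the same
idea. Integration by parts is applied to the \emph{limiting} process by Barbe
and McCormick (2011, end of section 3.4), and by Profeta and Simon (2018), who
bound it by the supremum of the driving L\'evy process. Our point is that this
bound, used \emph{before} passing to the limit, removes the main difficulty.

Below, $c$ denotes a positive constant which depends only on the coefficients
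and the law of the innovations, and which need not be the same in different
formulas.

\section{Main result}

Let $(X_i)_{i\ge1}$ be independent random variables with common distribution
function $F$, and let $g(x)=\sum_{i\ge0}g_ix^i$ have real coefficients. Put
\[
  S_n=\sum_{0\le i<n}g_iX_{n-i},\qquad
  g_{[0,n)}=\sum_{0\le i<n}g_i,\qquad n\ge0 .
\]
We study the supremum over $n$ of $S_n-ag_{[0,n)}$ as $a$ decreases to $0$.

We assume that
\begin{equation}\tag{2.1}
  \begin{minipage}{0.75\textwidth}
  $\E X_1=0$, and $F$ is attracted to a stable law of index $\alpha\in(1,2)$.
  \end{minipage}
\end{equation}
Thus $\overline F_*(x)=\Prb\{|X_1|>x\}$ is regularly varying of index
$-\alpha$, and $\Prb\{X_1>x\}/\overline F_*(x)$ tends to some $p=1-q$ in
$[0,1]$. The functions
\[
  b(x)=\inf\{y:\overline F_*(y)\le 1/x\}
  \qquad\text{and}\qquad k(x)=x/b(x)
\]
are regularly varying, of indices $1/\alpha$ and $1-1/\alpha$. Let
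$k^\leftarrow$ be an asymptotic inverse of $k$. The time scale of the problem
is the integer $\Lambda=\lfloor k^\leftarrow(1/a)\rfloor$. As $a\to0$,
\begin{equation}\tag{2.2}
  \Lambda\to\infty\qquad\text{and}\qquad ak(\Lambda)\to1 .
\end{equation}

Set $d_0=g_0$, $d_i=g_i-g_{i-1}$ for $i\ge1$, and
$v_n=\sum_{0\le i\le n}|d_i|$. We assume that, for some $\gamma>1$,
\begin{equation}\tag{2.3}
  \begin{minipage}{0.75\textwidth}
  $x\mapsto g_{\lfloor x\rfloor}$ is ultimately positive and regularly varying
  of index $\gamma-1$, and $v_n=O(g_n)$.
  \end{minipage}
\end{equation}
The last condition is automatic if $(g_n)$ is ultimately nondecreasing, for
then $v_n=g_n+O(1)$.

Finally, let $L_0$ be the centered stable L\'evy process whose L\'evy measure
gives mass $px^{-\alpha}$ to $(x,\infty)$ and $qx^{-\alpha}$ to $(-\infty,-x)$
for $x>0$. Its fractional integral is
\begin{equation}\tag{2.4}
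  L_0^{(\gamma-1)}(t)=\gamma\int_0^t(t-u)^{\gamma-1}\dd L_0(u)
  =\gamma(\gamma-1)\int_0^tL_0(t-u)\,u^{\gamma-2}\dd u .
\end{equation}
The last expression comes from an integration by parts and is the continuous
version of this process.

\head{Theorem 2.1.}
\emph{Assume (2.1) and (2.3). Then
$M=\sup_{t\ge0}\bigl(L_0^{(\gamma-1)}(t)-t^\gamma\bigr)$ is almost surely
finite and, as $a\to0$,}
\begin{equation}\tag{2.5}
  \frac1{ag_{[0,\Lambda)}}\,\sup_{n\ge1}\,(S_n-ag_{[0,n)})\cvd M .
\end{equation}
\emph{Equivalently,}
\begin{equation}\tag{2.6}
  \frac{\Gamma(1+\gamma)}{a\,g\bigl(1-1/k^\leftarrow(1/a)\bigr)}\,
  \sup_{n\ge1}\,(S_n-ag_{[0,n)})\cvd M .
\end{equation}

The two forms are equivalent by Karamata's theorem for power series, which
gives $g(1-1/x)\sim\Gamma(1+\gamma)g_{[0,\lfloor x\rfloor)}$ as $x\to\infty$
(Bingham, Goldie and Teugels, 1989, Corollary 1.7.3).

Theorem 2.1 contains Theorem 2.2 of Barbe and McCormick (2011). Indeed, their
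hypotheses include (2.1) and normalized regular variation of the coefficients,
that is, $(g_n)$ is ultimately positive and
\[
  g_{n+1}/g_n=1+(\gamma-1+o(1))/n .
\]
Such a sequence is regularly varying of index $\gamma-1$ and ultimately
increasing, so (2.3) holds.

\head{Remark.}
The factor $\Gamma(1+\gamma)$ in (2.6) is missing from their statement. This is
only a slip in the constant: their proof works with the normalization (2.5),
see their formula (3.3), and their formula (3.1) produces the factor. It cannot
be dropped. Indeed, $\Gamma(1+\gamma)>1$, and $M$ is positive with positive
probability because $L_0^{(\gamma-1)}(1)$ is a nondegenerate stable variable of
index greater than $1$, hence unbounded above.

\head{Example.}
For $g(x)=(1-x)^{-\gamma}$ we have $g_{n+1}/g_n=(n+\gamma)/(n+1)$, so (2.3)
holds. If $\overline F_*(x)\sim x^{-\alpha}$, then
$\Lambda\sim a^{-\alpha/(\alpha-1)}$, and (2.6) reads
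\[
  \Gamma(1+\gamma)\,a^{\frac{\gamma\alpha}{\alpha-1}-1}
  \sup_{n\ge1}\,(S_n-ag_{[0,n)})\cvd M .
\]

\section{Proof of Theorem 2.1}

Let $W_n=X_1+\dots+X_n$, with $W_0=0$, and let $W_n^*=\max_{j\le n}|W_j|$. We
use three classical results.

\begin{itemize}
\item[(A)] \emph{Regular variation} (Bingham, Goldie and Teugels, 1989,
Theorems 1.5.2 and 1.5.11). Let $\varphi$ be locally bounded on $[0,\infty)$
and regularly varying of index $\rho$, and let $x\to\infty$. If $\rho>0$, then
$\varphi(xt)/\varphi(x)\to t^\rho$ uniformly for $t$ in any $[0,T]$. Moreover,
$x\varphi(x)/|\rho+1|$ is equivalent to $\int_0^x\varphi$ if $\rho>-1$, and to
$\int_x^\infty\varphi$ if $\rho<-1$.

\item[(B)] \emph{Doob's inequality.} A martingale $Y_1,\dots,Y_m$ satisfies
$\Prb\{\max_j|Y_j|>x\}\le\E|Y_m|/x$ for $x>0$.

\item[(C)] \emph{Skorokhod's limit theorem} (Skorokhod, 1957; Whitt, 2002,
section 4.5). Under (2.1), the processes $W_{\lfloor n\,\cdot\rfloor}/b(n)$
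converge in distribution to $L_0$ in the space $\mathrm D[0,T]$ of c\`adl\`ag
functions, with the $J_1$ topology.
\end{itemize}

From (A) and (2.3) we get
\begin{equation}\tag{3.1}
  g_{[0,n)}\sim ng_n/\gamma,\qquad\text{and so}\qquad
  v_n\le c\,g_{[0,n)}/n\quad\text{for large $n$.}
\end{equation}
Writing $g_{n-j}=d_0+\dots+d_{n-j}$ in $S_n=\sum_{1\le j\le n}g_{n-j}X_j$ and
exchanging the sums gives the identity on which the proof rests,
\begin{equation}\tag{3.2}
  S_n=\sum_{0\le i\le n}d_iW_{n-i}.
\end{equation}

The proof has two steps. The first shows that times much larger than $\Lambda$
can be ignored, and the second finds the limit of the maximum over
$[0,\Lambda T]$. We then let $T$ tend to infinity.

\subsection{Step 1}

The following bound controls all late times at once.

\head{Proposition 3.1.1.}
\emph{There are constants $c$ and $N_0$ such that, for all $a>0$ and all
integers $N\ge N_0$,}
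\[
  \Prb\{\exists n\ge N: S_n>ag_{[0,n)}\}\le\frac c{ak(N)} .
\]

We deduce it from an inequality for the ordinary walk.

\head{Lemma 3.1.2.}
\emph{For all large $N$ and all $x>0$,}
\[
  \Prb\Bigl\{\sup_{n\ge N}\frac{W_n^*}n>x\Bigr\}
  \le\frac{2\,\E|W_N|}{Nx}\le\frac c{xk(N)} .
\]

\head{Proof.}
If $n\ge N$ and $j\le n$, then $|W_j|/n\le|W_j|/\max(j,N)$. So the event above
implies that
\[
  \max_{j\le N}|W_j|/N>x\qquad\text{or}\qquad\sup_{j\ge N}|W_j|/j>x .
\]
The sequence $W_1/N,\dots,W_N/N$ is a martingale. So is
$W_m/m,\dots,W_N/N$, read from $m>N$ down to $N$, since by symmetry
$W_j/j=\E(X_1\mid W_j,W_{j+1},\dots)$. Both end at $W_N/N$. Applying (B) to
each and letting $m\to\infty$ gives the first inequality.

The second one says that $\E|W_N|\le c\,b(N)$. Write $b=b(N)$, so that
$N\overline F_*(b)\le1$. Let $X_i'=X_i\one\{|X_i|\le b\}$ and $X_i''=X_i-X_i'$.
By (A), since $1<\alpha<2$,
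\[
  \E(X_1')^2\le\int_0^b2y\overline F_*(y)\dd y\le\frac{cb^2}N,\qquad
  \E|X_1''|=b\overline F_*(b)+\int_b^\infty\overline F_*(y)\dd y\le\frac{cb}N .
\]
As $\E X_1=0$, we have
$W_N=\sum_{i\le N}(X_i'-\E X_i')+\sum_{i\le N}(X_i''-\E X_i'')$. Hence
\[
  \E|W_N|\le\bigl(N\,\E(X_1')^2\bigr)^{1/2}+2N\,\E|X_1''|\le cb .
\]
\eop

\head{Proof of Proposition 3.1.1.}
By (3.2) and (3.1), for all $n$ beyond a nonrandom index,
\[
  |S_n|\le v_nW_n^*\le c\,g_{[0,n)}\,W_n^*/n .
\]
Thus $S_n>ag_{[0,n)}$ forces $W_n^*/n>a/c$. Apply Lemma 3.1.2 with $x=a/c$.
\eop

\subsection{Step 2}

Fix a positive integer $T$ and define
\[
  M_{a,T}=\max_{0\le n\le\Lambda T}\frac{S_n-ag_{[0,n)}}{ag_{[0,\Lambda)}},
  \qquad
  M_T=\sup_{0\le t\le T}\bigl(L_0^{(\gamma-1)}(t)-t^\gamma\bigr).
\]

\head{Proposition 3.2.1.}
\emph{As $a\to0$, $M_{a,T}$ converges in distribution to $M_T$.}

\medskip
The proof uses a deterministic lemma. Call \emph{kernel} a right continuous
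function $G$ on $(-\infty,T]$ which vanishes on $(-\infty,0)$ and has finite
total variation $V(G)$, a jump at $0$ included. For $f$ in $\mathrm D[0,T]$, put
\[
  G*f(t)=\int_{[0,t]}f(t-u)\dd G(u),\qquad 0\le t\le T .
\]
With $\|\cdot\|$ the supremum norm, we have, for $0\le s\le T$,
\begin{equation}\tag{3.2.1}
  \|G*f\|\le V(G)\|f\|\qquad\text{and}\qquad G*\one_{[s,T]}=G(\cdot-s).
\end{equation}

\head{Lemma 3.2.2.}
\emph{Let $G_m$ and $G$ be kernels of total variation at most $C$, with $G$
continuous and $\|G_m-G\|\to0$. If $f_m\to f$ in the $J_1$ topology, then
$\|G_m*f_m-G*f\|\to0$.}

\head{Proof.}
By the definition of the $J_1$ topology, there are increasing homeomorphisms
$\lambda_m$ of $[0,T]$, tending uniformly to the identity, such that
$\|f_m-f\circ\lambda_m\|\to0$. Let $\epsilon>0$. Since $f$ is c\`adl\`ag, there
is a finite sum $z=\sum_jz_j\one_{[s_j,T]}$ with $\|f-z\|\le\epsilon$. Then
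$z\circ\lambda_m=\sum_jz_j\one_{[s_{j,m},T]}$, where
$s_{j,m}=\lambda_m^{-1}(s_j)\to s_j$. By (3.2.1) and the uniform continuity
of $G$,
\[
  G_m*(z\circ\lambda_m)=\sum_jz_jG_m(\cdot-s_{j,m})
  \longrightarrow\sum_jz_jG(\cdot-s_j)=G*z
\]
uniformly on $[0,T]$. Using (3.2.1) again,
\[
  \|G_m*f_m-G*f\|\le C\|f_m-z\circ\lambda_m\|+o(1)+C\|z-f\|
  \le2C\epsilon+o(1).
\]
\eop

\head{Proof of Proposition 3.2.1.}
For $0\le t\le T$, set
\[
  w_a(t)=\frac{W_{\lfloor\Lambda t\rfloor}}{a\Lambda},\qquad
  G_a(t)=\frac{\Lambda g_{\lfloor\Lambda t\rfloor}}{g_{[0,\Lambda)}},\qquad
  h_a(t)=\frac{g_{[0,\lfloor\Lambda t\rfloor)}}{g_{[0,\Lambda)}},
\]
and let $G_a$ vanish on $(-\infty,0)$. The kernel $G_a$ is a step function
which jumps by $\Lambda d_i/g_{[0,\Lambda)}$ at $i/\Lambda$. So (3.2) reads
$G_a*w_a(t)=S_{\lfloor\Lambda t\rfloor}/(ag_{[0,\Lambda)})$, and
\[
  M_{a,T}=\sup_{0\le t\le T}\bigl(G_a*w_a(t)-h_a(t)\bigr).
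\]
By (A) and (3.1), $h_a(t)\to t^\gamma$ and $G_a(t)\to G(t)=\gamma
t_+^{\gamma-1}$ uniformly as $a\to0$. The kernel $G$ is continuous because
$\gamma>1$. Moreover,
\[
  V(G_a)=\Lambda v_{\Lambda T}/g_{[0,\Lambda)}=O(g_{\Lambda T}/g_\Lambda)=O(1).
\]
Since $a\Lambda\sim b(\Lambda)$ by (2.2), it follows from (C) that $w_a$
converges in distribution to $L_0$. Along any sequence of values of $a$ tending
to $0$, Skorokhod's representation theorem (Billingsley, 1999, Theorem 6.7)
provides copies of these processes which converge almost surely. For these
copies, Lemma 3.2.2 shows that $G_a*w_a$ converges uniformly to $G*L_0$, which
is $L_0^{(\gamma-1)}$ by (2.4). Hence the suprema converge.
\eop

\subsection{Concluding the proof}

Let $M_a=\sup_{n\ge0}(S_n-ag_{[0,n)})/(ag_{[0,\Lambda)})$, which is
nonnegative. For $x>0$,
\[
  \{M_{a,T}>x\}\subset\{M_a>x\}\subset
  \{M_{a,T}>x\}\cup\{\exists n\ge\Lambda T:S_n>ag_{[0,n)}\}.
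\]
Take $x$ outside the countable set of atoms of $M_1,M_2,\dots$ By (2.2),
$ak(\Lambda T)\to T^{1-1/\alpha}$. Propositions 3.1.1 and 3.2.1 therefore give
\begin{align*}
  \Prb\{M_T>x\}&\le\liminf_{a\to0}\Prb\{M_a>x\}\\
  &\le\limsup_{a\to0}\Prb\{M_a>x\}\le\Prb\{M_T>x\}+cT^{(1/\alpha)-1},
\end{align*}
where $c$ depends on neither $x$ nor $T$. Since $M_T$ increases to $M$, letting
$T\to\infty$ shows that $\Prb\{M_a>x\}\to\Prb\{M>x\}$. Substituting this limit
in the last display,
\[
  \Prb\{M=\infty\}\le\Prb\{M>x\}\le\Prb\{M_T>x\}+cT^{(1/\alpha)-1}.
\]
Each $M_T$ is finite. Letting $x$ and then $T$ tend to infinity, we see that
$M$ is almost surely finite. Thus $M_a\cvd M$.

It remains to remove the term $n=0$ from the supremum. This changes $M_a$ by at
most $|g_0(X_1-a)|/(ag_{[0,\Lambda)})$, which tends to $0$ because
$ag_{[0,\Lambda)}\sim b(\Lambda)g_\Lambda/\gamma\to\infty$. This proves (2.5),
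and with it Theorem 2.1.
\eop

\subsection{On the assumptions}

We have not used assumptions (2.3), (2.5), (2.6) and (2.7) of Barbe and
McCormick (2011), nor their convention that $p>0$. In particular, both the
coefficients and the tails may contain a slowly varying factor such as a
logarithm. This settles the question discussed in their section 3.6.

The law $F$ entered the proof only through (C), the regular variation of $b$,
and the bound $\E|W_N|\le c\,b(N)$. For centered innovations with a finite
positive variance $\sigma^2$, these hold with $b(x)=\sigma\sqrt x$, by
Donsker's theorem and the Cauchy--Schwarz inequality. So Theorem 2.1 remains
true in that case, with $\Lambda\sim\sigma^2/a^2$ and $L_0$ a standard Wiener
process.

\section*{References}

\begingroup
\setlength{\parindent}{-1em}\setlength{\leftskip}{1em}\setlength{\parskip}{2pt}
\noindent\hspace*{-1em}%
S.\ Asmussen (2003). \emph{Applied Probability and Queues}, 2nd ed., Springer.

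Ph.\ Barbe, W.P.\ McCormick (2010). Invariance principles for some FARIMA and
nonstationary linear processes in the domain of a stable distribution,
\texttt{arXiv:1007.0576}.

Ph.\ Barbe, W.P.\ McCormick (2011). Ruin probabilities in tough times, Part 1:
Heavy-traffic approximation for fractionally integrated random walks in the
domain of attraction of a nonGaussian stable distribution,
\texttt{arXiv:1101.4437}. (All numbers and comments above refer to this arXiv
version.)

P.\ Billingsley (1999). \emph{Convergence of Probability Measures}, 2nd ed.,
Wiley.

N.H.\ Bingham, C.M.\ Goldie, J.L.\ Teugels (1989). \emph{Regular Variation},
Cambridge University Press.

G.H.\ Hardy (1949). \emph{Divergent Series}, Oxford University Press.

A.\ Iksanov (2013). Functional limit theorems for renewal shot noise processes
with increasing response functions, \emph{Stoch.\ Proc.\ Appl.}, 123,
1987--2010; \texttt{arXiv:1202.1950}.

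C.\ Profeta, T.\ Simon (2018). Cram\'er's estimate for stable processes with
power drift, \texttt{arXiv:1806.00745}.

Yu.V.\ Prohorov (1963). Transition phenomena in queueing processes, I (in
Russian), \emph{Litovsk.\ Mat.\ Sb.}, 3, 199--205.

S.\ Resnick, G.\ Samorodnitsky (2000). A heavy traffic approximation for
workload processes with heavy tailed service requirements, \emph{Management
Science}, 46, 1236--1248.

S.\ Shneer, V.\ Wachtel (2009). Heavy-traffic analysis of the maximum of an
asymptotically stable random walk, \texttt{arXiv:0902.2185}.

A.V.\ Skorokhod (1957). Limit theorems for stochastic processes with
independent increments, \emph{Theory Probab.\ Appl.}, 2, 138--171.

W.\ Whitt (2002). \emph{Stochastic-Process Limits}, Springer.
\par
\endgroup

\end{document}
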